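\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the universality of Hom complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Dochtermann's theorem that, for any connected
graph $T$ with an edge, the complexes $\Hom(T,G)$ realize every finite
homotopy type. The vertices of $G$ are lattice points in a cube, and the
proof consists of Quillen's fiber lemma and one explicit formula. The method
also applies to Dochtermann's original graphs.
\end{abstract}

\maketitle

\section{Introduction}

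The complex $\Hom(T,G)$ assembles the homomorphisms from a graph $T$ to a
graph $G$ into a topological space. It grew out of Lov\'asz's work on
chromatic numbers \cite{Lov} and was developed by Babson and Kozlov
\cite{BK}. Csorba \cite{Cs} proved that every finite free
$\mathbb Z_2$-complex has the equivariant homotopy type of some
$\Hom(K_2,G)$. Dochtermann \cite{Doc} then showed that, once $G$ may have
loops and the action is forgotten, any connected graph with an edge can take
the place of $K_2$.

\begin{thm}[Dochtermann]\label{main}
For every finite simplicial complex $X$ and every integer $d\ge0$ there is a
finite reflexive graph $G$ such that
\[ \Hom(T,G)\simeq X \]
for all connected graphs $T$ that have an edge and have diameter at most $d$.
\end{thm}

The graph in \cite{Doc} is the looped $1$-skeleton of an iterated barycentric
subdivision of $X$. The proof passes to the clique complex of an exponential
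graph, covers it by pieces that come from the open stars of $X$, and applies
a nerve lemma. Most of the work lies in three inductive folding arguments,
which show that the pieces and their intersections are contractible.
Barycentric subdivision also underlies the later equivariant results for
special $T$, due to Dochtermann and Schultz \cite{DS} and Matsushita
\cite{Mat}. For $T$ of diameter one a single subdivision is enough
\cite{DS,Singh}.

We keep Dochtermann's guiding idea, that the image of $T$ is small enough to
fit in an open star, but we choose a graph with coordinates. Its vertices are
integer vectors supported on faces of $X$. Intersecting supports gives a map
from $\Hom(T,G)$ to the face poset of $X$. The fiber over a face $\sigma$ is
contracted by raising the coordinates in $\sigma$ and then lowering the
others. This one formula replaces all three folding arguments, and no
exponential graphs are needed.

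Section 2 fixes notation and the standard tools, and Section 3 proves
Theorem \ref{main}. Section 4 is a supplement, not needed for that proof, in
which the same method is applied to the graphs of \cite{Doc}. Section 5 poses
a question about them.

\section{Main objects of study}

A \emph{graph} is a set of vertices with a symmetric adjacency relation
$\sim$. Loops are allowed and count as edges, and the graph is
\emph{reflexive} if $v\sim v$ for every vertex $v$. A \emph{walk} of length
$\ell$ is a sequence $v_0\sim v_1\sim\dots\sim v_\ell$.

\begin{defn}
An element of the poset $\Hom(T,G)$ is a function $\eta$ that assigns a
nonempty set $\eta(t)\subseteq V(G)$ to each $t\in V(T)$, in such a way that
$a\sim b$ whenever $a\in\eta(t)$, $b\in\eta(u)$ and $t\sim u$. The order is
pointwise inclusion. We write $\im\eta=\bigcup_t\eta(t)$.
\end{defn}

A poset is regarded as a space by means of its order complex. In particular
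the poset $F(X)$ of nonempty faces of a simplicial complex $X$ is
homeomorphic to $X$. The only results we quote are the following two, from
\cite[1.3 and Proposition 1.6]{Qui}.

\begin{prop}[Quillen]\label{quillen}
Let $P$ and $Q$ be posets.
\begin{enumerate}
\item[(a)] Order-preserving maps $f,g\colon P\to Q$ with $f\le g$ pointwise
are homotopic.
\item[(b)] An order-preserving or order-reversing map $\varphi\colon P\to Q$
is a homotopy equivalence if the fiber $\{p\in P:\varphi(p)\ge q\}$ is
contractible for every $q\in Q$.
\end{enumerate}
\end{prop}

\begin{defn}
A \emph{contraction} of a nonempty graph $G$ is a sequence of maps
$f_0,\dots,f_\ell\colon V(G)\to V(G)$ such that $f_0$ is the identity,
$f_\ell$ is constant, and
\begin{equation}\label{step}
f_i(a)\sim f_j(b)\qquad\text{whenever $a\sim b$ and $|i-j|\le1$.}
\end{equation}
\end{defn}

In the language of \cite{DocH} this is a $\times$-homotopy from the identity
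to a constant map. The next fact is standard \cite{Koz,DocH}, and we include
its proof.

\begin{prop}\label{contractible}
If $G$ has a contraction, then $\Hom(T,G)$ is contractible for every graph
$T$.
\end{prop}

\begin{proof}
Put $g_j(\eta)(t)=f_j(\eta(t))$ and
$g'_j(\eta)(t)=f_j(\eta(t))\cup f_{j+1}(\eta(t))$. By \eqref{step} these are
order-preserving maps from $\Hom(T,G)$ to itself. They satisfy
\[ \mathrm{id}=g_0\le g'_0\ge g_1\le g'_1\ge\dots\ge g_\ell , \]
and $g_\ell$ is constant. The value of $f_\ell$ is a looped vertex whenever
$G$ has an edge, so the poset is then nonempty and Proposition
\ref{quillen}(a) applies. (We only consider contractions of reflexive graphs,
and adopt this as a standing convention.)
\end{proof}

\section{Proof of the main theorem}

From now on $X$ is a finite simplicial complex, and $T$ is a connected graph
with an edge and with diameter at most $d$. The support of a function $a$ on
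$V(X)$ is denoted $s(a)=\{x:a(x)\ne0\}$.

\begin{defn}
For $n\ge1$, the graph $H=H_{n,X}$ has as vertices the functions
\[ a\colon V(X)\to\{0,1,\dots,n\}\qquad\text{with}\qquad
   s(a)\in F(X)\quad\text{and}\quad\max a=n, \]
and $a\sim b$ if $|a(x)-b(x)|\le1$ for all $x\in V(X)$. For $\sigma\in F(X)$,
let $H^\sigma$ be the subgraph induced by the vertices $a$ with
$s(a)\supseteq\sigma$.
\end{defn}

These vertices are the points of a grid on the classical cubical subdivision
of $X$; see \cite[Chapter 4]{BP}. Graphs assembled from grids are also used
in \cite{CK}, for a different homotopy theory of graphs. Since $H$ is finite
and reflexive, Theorem \ref{main} follows from the next statement.

\begin{thm}\label{grid}
If $n>\max\{2,d\}$, then
\[ \varphi\colon\Hom(T,H_{n,X})\to F(X),\qquad
   \varphi(\eta)=\bigcap_{a\in\im\eta}s(a), \]
is a homotopy equivalence.
\end{thm}

\begin{proof}
Given $\eta$, choose $a\in\im\eta$ and $x\in V(X)$ with $a(x)=n$. A
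coordinate changes by at most $1$ along an edge of $H$, so Lemma \ref{walk}
below gives $b(x)\ge n-\max\{2,d\}>0$ for all $b\in\im\eta$. Thus
$x\in\varphi(\eta)\subseteq s(a)$, and $\varphi(\eta)$ is a nonempty face of
$X$.

The map $\varphi$ reverses order, and $\varphi(\eta)\supseteq\sigma$ holds
exactly when $\im\eta\subseteq V(H^\sigma)$. Hence the fiber over $\sigma$ is
$\Hom(T,H^\sigma)$. This is contractible by Lemma \ref{formula} below and
Proposition \ref{contractible}. Now apply Proposition \ref{quillen}(b).
\end{proof}

Two lemmas remain to be proved. The first is Dochtermann's observation on
diameters, restated for elements of the $\Hom$ poset.

\begin{lemma}\label{walk}
For any graph $G$ and any $\eta\in\Hom(T,G)$, any two vertices of $\im\eta$
are joined by a walk in $\im\eta$ of length at most $\max\{2,d\}$.
\end{lemma}

\begin{proof}
Let $a\in\eta(t)$ and $b\in\eta(u)$. There is a walk
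$t=t_0\sim\dots\sim t_\ell=u$ with $1\le\ell\le\max\{2,d\}$: take a shortest
path if $t\ne u$, and go to a neighbor and back if $t=u$. Any choice of
$a_i\in\eta(t_i)$ with $a_0=a$ and $a_\ell=b$ is a walk in $\im\eta$.
\end{proof}

\begin{lemma}\label{formula}
For every $\sigma\in F(X)$, the graph $H^\sigma$ has a contraction.
\end{lemma}

\begin{proof}
For $a\in V(H^\sigma)$ and $0\le j\le 2n$, put
\[
f_j(a)(x)=\begin{cases}
\max\{a(x),\,\min\{j,n\}\} & \text{if } x\in\sigma,\\
\min\{a(x),\,2n-j\} & \text{if } x\notin\sigma.
\end{cases}
\]
The values lie in $\{0,\dots,n\}$, and
$\sigma\subseteq s(f_j(a))\subseteq s(a)$. The value $n$ is attained, because
$f_j(a)\ge a$ when $j\le n$, while $f_j(a)=n$ on $\sigma$ when $j\ge n$. So
$f_j(a)$ is a vertex of $H^\sigma$.

The map $f_0$ is the identity, and $f_{2n}$ sends everything to the vertex of
$H^\sigma$ that equals $n$ on $\sigma$ and $0$ elsewhere. Finally, a maximum
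or minimum changes by at most $1$ when each of its arguments changes by at
most $1$. This gives \eqref{step}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{The barycentric graphs}

Let $G_{k,X}$ be the looped $1$-skeleton of the $k$th barycentric subdivision
of $X$. This is the graph used in \cite{Doc}, where the construction is
credited to Babson and $k\ge2$ is chosen so that $2^{k-1}-1\ge d$. We recover
the theorem for these graphs too, under a slightly weaker hypothesis.

Put $P_1=F(X)$, and let $P_{k+1}$ be the poset of nonempty chains of $P_k$,
ordered by inclusion. Then $G_{k,X}$ has vertex set $P_k$, and two vertices
are adjacent when they are comparable (equality included). The role of the
support is played by the carrier map $s\colon P_k\to F(X)$, which is the
identity on $P_1$ and is given by $s(B)=s(\max B)$ for a chain $B$. By
induction $s$ preserves order, and so $s(v)\subseteq s(B)$ whenever $v\in B$.

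\begin{thm}\label{bary}
If $2^{k-1}\ge\max\{2,d\}$, then $\Hom(T,G_{k,X})\simeq X$.
\end{thm}

\begin{proof}
Put $m=2^{k-1}$ and $\varphi(\eta)=\bigcap_{B\in\im\eta}s(B)$. Given $\eta$,
choose a maximal element $M$ of $\im\eta$. By Lemma \ref{walk}, repeating a
vertex if necessary, each $B\in\im\eta$ is reached by a walk
$M\sim B_1\sim\dots\sim B_m=B$ in $\im\eta$. Maximality forces
$B_1\subseteq M$, so $\varphi(\eta)$ is nonempty by Lemma \ref{halve} below.
Thus $\varphi$ is an order-reversing map to $F(X)$. Its fibers are the posets
$\Hom(T,G^\sigma_{k,X})$, with $G^\sigma_{k,X}$ as in Lemma \ref{fence}
below. That lemma and Propositions \ref{contractible} and \ref{quillen}(b)
finish the proof.
\end{proof}

\begin{lemma}\label{halve}
Let $k\ge2$, $m=2^{k-1}$ and $M\in P_k$. There is a vertex $x$ of $X$ such
that $x\in s(B_m)$ for every walk $B_1\sim\dots\sim B_m$ in $G_{k,X}$ with
$B_1\subseteq M$.
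\end{lemma}

\begin{proof}
If $k=2$, take $x$ in the smallest face of the chain $M$. If $k>2$, take the
vertex $x$ that induction provides for $\max M\in P_{k-1}$.

Consecutive chains in the walk are nested, so we can choose
$v_i\in B_{2i-1}\cap B_{2i}$ for $1\le i\le m/2$. Both $v_i$ and $v_{i+1}$
lie in the chain $B_{2i}\cup B_{2i+1}$. Hence $v_1\sim\dots\sim v_{m/2}$ is a
walk in $G_{k-1,X}$, and $v_1\in M$. It follows that $x\in s(v_{m/2})$:
directly if $k=2$, and by induction if $k>2$, since $v_1\subseteq\max M$.
Finally $s(v_{m/2})\subseteq s(B_m)$.
\end{proof}

The last lemma uses standard devices from the theory of finite spaces and
strong homotopy; compare Barmak and Minian \cite{BM}, whose theory is applied
to $\Hom$ complexes in \cite{Mat}.

\begin{lemma}\label{fence}
For $\sigma\in F(X)$ and $k\ge1$, the subgraph $G^\sigma_{k,X}$ induced by
$U_k=\{p\in P_k:s(p)\supseteq\sigma\}$ has a contraction.
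\end{lemma}

\begin{proof}
Every element of $U_1$ is adjacent to $\sigma$, so for $k=1$ the identity and
the constant map $\sigma$ form a contraction. Suppose that
$f_0,\dots,f_\ell$ is a contraction of $G^\sigma_{k,X}$. For $B\in U_{k+1}$
the chain $B\cap U_k$ contains $\max B$. By \eqref{step}, the sets
\[ g_j(B)=f_j(B\cap U_k),\qquad g'_j(B)=g_j(B)\cup g_{j+1}(B) \]
are nonempty chains in $U_k$, and hence are elements of $U_{k+1}$. This gives
a zigzag
\[ \mathrm{id}\ge g_0\le g'_0\ge g_1\le\dots\ge g_\ell \]
of order-preserving self-maps of $U_{k+1}$, in which $g_\ell$ is constant.

Refine each step $g\le h$ of the zigzag by changing the values of $g$ to
those of $h$ one element at a time, treating larger elements first. Each
intermediate map equals $h$ on an upper set and $g$ elsewhere, so it
preserves order, and therefore adjacency. Let $e,e'$ be consecutive maps of
the refined sequence, and let $A\sim B$. If $A=B$, then $e(A)\sim e'(B)$
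because $e$ and $e'$ are comparable. If $A\ne B$, then $e$ and $e'$ agree on
at least one of $A,B$, and again $e(A)\sim e'(B)$. So the refined sequence is
a contraction.
\end{proof}

\section{Further questions}

For $k\ge2$, let $d_k$ be the largest $d$ for which the conclusion of Theorem
\ref{bary} holds for all $T$ and $X$. When $X$ is the boundary of a triangle,
$G_{k,X}$ is a reflexive cycle $C$ of diameter $3\cdot2^{k-1}$. Each vertex
of $C$ is the only common neighbor of its own neighbors, so the identity is
an isolated point of $\Hom(C,C)$. This poset also contains the constant maps,
and is therefore disconnected. Together with Theorem \ref{bary} this gives
\[ 2^{k-1}\le d_k<3\cdot 2^{k-1}. \]

\begin{question}
What is the exact value of $d_k$?
\end{question}

\end{document}
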